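# Sharpness of the charge-sharpening transition in U(1) symmetric monitored quantum circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerics and replica field theory indicate that monitored circuits with a conserved charge have a fuzzy phase, where fixing the total charge takes a time of order the system size $L$, and a sharp phase, where it happens much faster. We prove that no third behavior occurs in the one-dimensional model with large qudits. At every filling there is a single threshold $p_\#$, strictly below the entanglement transition at $p_c=1/2$. For $p>p_\#$ the sharpening time is polylogarithmic in $L$. For $0<p\le p_\#$, including the critical point, it is of exact order $L$, and the charge stiffness is bounded away from zero. The stiffness therefore cannot vanish continuously. The proof uses no replicas. It rests on negative dependence in the conditional state and on a finite-size criterion that exploits the integrality of charge. We do not prove that $p_\#>0$; for this we refer to the existing field theory and numerics.

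## I. Introduction

Local measurements extract information from a many-body system while its dynamics spreads that information out. In random quantum circuits this competition produces an entanglement transition at a critical measurement rate $p_c$ [1,2]. When a charge is conserved, one can also ask how long the measurements take to determine its total value.

Agrawal *et al.* [3] found that this sharpening time $t_\#$ has a transition of its own, at a rate $p_\#<p_c$. They mapped circuits with large qudits onto a monitored exclusion process. Finite-size numerics and a central-limit estimate gave $t_\#\sim L$ below $p_\#$, $t_\#\sim\log L$ above it, and a dynamical exponent $z=1$ at the transition.

Barratt *et al.* [4] then developed a replica field theory. It predicts a modified Kosterlitz–Thouless transition, a fuzzy critical point, and a stiffness jump of the Nelson–Kosterlitz type [5]. They also argued that sharpening precedes the entanglement transition. The problem has since been recast as one of learning [6,7], rederived from fluctuating hydrodynamics [8], and studied numerically through other probes and readouts [9,10].

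These analyses rely on replica limits, renormalization-group flows or small systems. To our knowledge it has not been proved that the two behaviors exhaust the phase diagram. Control at very small and very large rates would not settle this. It would leave room for an intermediate phase with $t_\#\sim L^{z}$, $0<z<1$, or for a stiffness that decreases continuously to zero.

In this work we exclude both possibilities by a theorem that covers every measurement rate. The closest rigorous precedent is Lammers's dichotomy for equilibrium height functions [11], which also gives a gap and a delocalized critical point. That proof uses positive correlation inequalities and lattice symmetries. Our conditional measure is disordered and anisotropic, and its density relaxes diffusively, so we need a different argument. Garban and Sepúlveda [12] proved the existence of two regimes in a related Gaussian inference problem.

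We borrow four ideas. The strong Rayleigh property, and its preservation by exclusion dynamics, are due to Borcea, Brändén and Liggett [13]. We use a covariance inequality of Newman's type [14]. The phase of an averaged charge appears in the work of Aizenman, Goldstein and Lebowitz [15]. Patching local estimates across scales is familiar from group synchronization [16].

Section II defines the model and states the results. Section III derives the consequences of negative dependence. Section IV shows that a small charge variance makes a local phase learnable. Section V proves the finite-size criterion and the main theorem, and Sec. VI discusses what remains open. Two appendices contain an elementary moment bound and the proof of the corollary.

## II. Overview of results

### A. Models

We use the circuit of Refs. [3,17] on a ring of even length $L$. Each site carries a charged qubit and a neutral $d$-level qudit. Two-site gates, Haar random in each charge block, are applied in a brickwork pattern. After each layer, each site is measured with probability $p$, the qubit in its charge basis. Every qubit starts in $\sqrt{1-\rho}\,|0\rangle+\sqrt\rho\,|1\rangle$ with $0<\rho<1$. Reference [3] uses $\rho=1/2$.

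For $d\to\infty$, charge observables are described by the following classical process [3], which we take as the definition of the model.

- The initial charges $n_x(0)$ are independent Bernoulli($\rho$) variables.
- Layer $s\ge1$ has a gate on each pair $(x,x+1)$ with $x\equiv s \pmod 2$. An independent fair *swap bit* decides whether the gate exchanges its two charges.
- Each output link $(x,s)$ has an independent Bernoulli($p$) flag $B_{x,s}$. If $B_{x,s}=1$, the charge $n_x(s)$ is recorded.

The record $Y_t$ consists of the flags and recorded charges up to time $t$. In this limit the entanglement transition is the bond percolation threshold $p_c=1/2$ [2,3].

For fixed swap bits, charges move along *lines*, and $n(s)$ is a permutation of $n(0)$. Thus $n(s)$ is again Bernoulli($\rho$), independent of later swap bits and of all flags.

### B. Observables and averaging

Let $Q=\sum_x n_x$. The order parameter $[\delta\mathcal Q^2]$ of Ref. [3] becomes

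$$V(L,t)=\mathbb E\,\mathrm{Var}(Q\mid Y_t).$$

This is the least mean-square error of any estimate of $Q$ from $Y_t$, so extra information can only lower it. Hence $V$ is nonincreasing in $t$. It is also nonincreasing in $p$, since an observer may discard measurements at random. For fixed $L$ and $t$ it is a polynomial in $p$.

For fixed $\epsilon\in(0,1)$, the sharpening time and the charge stiffness are

$$t_\#=\min\{t:V(L,t)\le\epsilon\},\qquad \Upsilon(p)=\liminf_{t\to\infty}\,\liminf_{L\to\infty}\frac{t\,V(L,t)}{L}.$$

We will use one simple estimator repeatedly. Let $0\le f_y\le1$ be supported on at most $w$ sites, and set

$$D_f=\frac1t\sum_{s=1}^t\sum_y f_y n_y(s),\qquad \hat D_f=\frac1{pt}\sum_{s=1}^t\sum_y f_yB_{y,s}n_y(s).$$

We call $\hat D_f$ the *direct estimate* of $D_f$. Given all charges, it is a sum of at most $wt$ independent terms, each with range at most $1/(pt)$, and its mean is $D_f$. Hoeffding's inequality [18] gives

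$$\mathbb P(|\hat D_f-D_f|\ge u)\le 2e^{-2u^2p^2t/w}.\tag{1}$$

Throughout, $C$ denotes an absolute constant that may change from line to line, and $\|x\|$ is the distance from $x$ to the nearest integer.

### C. Results

#### 1. Charge-sharpening transition

**Theorem.** *For each $\rho\in(0,1)$ there are $p_\#\in[0,1/2)$ and $c>0$ with the following properties.*

*(a) If $p\le p_\#$, then for all even $L$ and $1\le t\le cL$,*

$$\frac{cL}{t}\le V(L,t)\le\frac{L}{4+4pt}.$$

*The upper bound holds for all $p$ and $t$.*

*(b) If $p>p_\#$, there is a $t_0$, depending only on $p$ and $\rho$, such that for all even $L$ and $t\ge t_0$,*

$$V(L,t)\le L\exp(-t^{1/8}).$$

For large $L$ it follows that

$$cL\le t_\#\le \frac{L}{4p\epsilon}\quad(0<p\le p_\#),\qquad t_\#=O\big((\ln L)^8\big)\quad(p>p_\#).$$

In particular $t_\#\asymp L$ at any nonzero critical rate, which is the statement $z=1$. The stiffness satisfies $\Upsilon\ge c$ on $[0,p_\#]$ and $\Upsilon=0$ above. The interval $(p_\#,1/2)$ is a nonempty charge-sharp phase inside the volume-law regime.

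A logarithm in (b) is unavoidable for $p<1$. Revealing all swap bits leaves the charges on unmeasured lines independent, so $V\ge\rho(1-\rho)L(1-p)^t$.

#### 2. Finite-size criterion

Let $T\ge2$ be even and let $\lambda\ge2$ be an integer. Call the pair $(T,\lambda)$ *certified* if

$$\frac{T\,V(L_0,T)}{L_0}<\lambda^{-12}\quad\text{for at least one even }L_0\ge2\lambda^4T.\tag{2}$$

**Proposition.** *There is an absolute constant $C_0$ with the following property. If $\lambda>C_0/p^2$ and $(T,\lambda)$ is certified, then with $t=\lambda^7T$,*

$$\frac{t\,V(L,t)}{L}\le e^{-\lambda}\quad\text{for every even }L\ge20\lambda^5T.$$

Thus a stiffness that is small on one ring at one time becomes much smaller on all large rings at a later time. The exponents have not been optimized.

#### 3. Finite qudit dimension and learnability

**Corollary.** *Fix any $d\ge1$, including the qubit chain $d=1$.*

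*(i) The averaged quantum charge variance obeys $[\delta\mathcal Q^2]\le V(L,t)$. Hence the circuit sharpens in polylogarithmic time for every $p>p_\#$.*

*(ii) Consider an observer who sees the qubit outcomes but not the gates or the qudit outcomes. For $p>p_\#$ this observer can find $Q$ in polylogarithmic time, with error probability tending to zero. For $0<p\le p_\#$ and $t\le cL$, every decoder fails with probability bounded below uniformly in large $L$.*

## III. Negative dependence of the conditional state

### A. Strong Rayleigh property

A law of binary variables $(\eta_e)$ is *strongly Rayleigh* if $\mathbb E\prod_e z_e^{\eta_e}\neq0$ whenever all $\mathrm{Im}\,z_e>0$. We use three facts from Ref. [13].

1. The property survives conditioning on the value of a coordinate.
2. It survives exchanging two coordinates with a fixed probability (Theorem 4.20 there).
3. It implies *negative association*: increasing functions of disjoint sets of coordinates have nonpositive covariance (Theorem 4.9 there).

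We apply these facts to a region whose dynamics is autonomous. Let $b,\ell,T$ be even, with $\ell\ge2T$ and $L\ge2\ell$. Define the *window*

$$W_b=\{b+1,\dots,b+2\ell\}.$$

The *trapezoid* $A$ over $W_b$ consists, for $s=1,\dots,T$, of the layer-$s$ gates acting within the sites $b+s,\dots,b+2\ell+1-s$. Charge enters it only through the *base* $W_b$ at time $0$. Charge leaves through the *top*, meaning the outputs of layer $T$, and through two *side* links after each earlier layer.

Let $Y_A$ be the record on all outputs of gates in $A$. Write $Q_{\rm base}$ and $Q_{\rm top}$ for the total charges on the base and the top. The joint law of everything in $A$ does not depend on $L$ or $b$, and is unchanged if $A$ is shifted to a later even starting time.

**Lemma 1.** *(a) The law of $n(s)$ given $Y_{s-1}$ is strongly Rayleigh.*

*(b) Condition on $Y_A$ and on any set of side charges. The joint law of the base holes $1-n_y(0)$, the side charges and the top charges is strongly Rayleigh.*

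*Proof.* For (b), follow the base holes together with the current charges. Initially their generating polynomial is

$$\prod_{y\in W_b}\big[(1-\rho)u_y+\rho z_y\big],$$

which has no zeros when all variables lie in the upper half-plane. Each gate exchanges two $z$ coordinates with probability $1/2$. Each measurement, and each revealed side charge, conditions on one $z$ coordinate. Facts 1 and 2 give the claim. Part (a) is the same argument on the whole ring, starting from $\prod_y(1-\rho+\rho z_y)$. ∎

### B. Sharpening rate and percolation

Regard gates as vertices and unmeasured links as edges. Let $\pi_s$ be the probability that a given gate of layer $s$ is connected to layer $1$ within the first $s$ layers. In particular $\pi_1=1$.

**Lemma 2.** *For all $p$, $L$ and $t$,*

$$V(L,t)\le L\Big/\Big(4+4p\sum_{s=1}^t\pi_s^{-1}\Big).\tag{3}$$

*Proof.* We may assume $0<p<1$, since the two endpoints are immediate. Write $V_s=V(L,s)$. Let $\chi_x$ indicate that the layer-$s$ gate containing $x$ is connected to layer $1$. It is determined by $Y_{s-1}$.

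Consider a cluster of gates that does not reach layer $1$. All its boundary links before time $s$ are measured, so conservation fixes the sum of its outputs at time $s$. Hence $Q-\sum_x\chi_xn_x(s)$ is determined by $Y_{s-1}$. Define

$$S=\sum_xB_{x,s}\chi_x\big(n_x(s)-\mathbb E[n_x(s)\mid Y_{s-1}]\big),$$

which is a function of $Y_s$. Averaging over the new flags gives

$$\mathbb E\big[(Q-\mathbb E[Q\mid Y_{s-1}])\,S\big]=pV_{s-1}.$$

By Lemma 1(a), the off-diagonal terms in $\mathbb ES^2$ are nonpositive, so $\mathbb ES^2\le pL\pi_s/4$. The Cauchy–Schwarz inequality now yields

$$V_{s-1}-V_s=\mathbb E\big(\mathbb E[Q\mid Y_s]-\mathbb E[Q\mid Y_{s-1}]\big)^2\ge\frac{4pV_{s-1}^2}{L\pi_s}.$$

Dividing by $V_sV_{s-1}\le V_{s-1}^2$ gives $V_s^{-1}-V_{s-1}^{-1}\ge4p/(L\pi_s)$. Sum over $s$ and use $V_0\le L/4$. ∎

Since $\pi_s\le1$, this proves the upper bound in part (a) of the Theorem.

The gates form a square lattice. For $L\ge4t$ and $s\le t$, the probability $\pi_s$ is at most the probability that an open cluster on $\mathbb Z^2$, with bond density $1-p$, reaches distance $s-1$. At $p=1/2$ there is no infinite cluster [19], so this probability tends to zero. Equation (3) then gives

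$$\lim_{t\to\infty}\ \sup_{L\ge4t}\frac{t\,V(L,t)}{L}=0\qquad\text{at }p=\tfrac12.\tag{4}$$

### C. From the ring to a local record

A small value of $V$ says that an observer of the whole ring knows $Q$. The next lemma converts this into a statement about an observer who sees only $Y_A$. Define

$$\gamma=\mathrm{Cov}(Q_{\rm top},Q_{\rm base}\mid Y_A).$$

Lemma 1(b) implies $\gamma\ge0$.

**Lemma 3.** *For every even $L_0\ge2\ell$,*

$$\mathbb E\gamma\le \frac{4\ell\,V(L_0,T)}{L_0}.$$

*Proof.* Reveal the side charges one at a time. Let $\eta$ be the next one, and suppose it is not already determined. Under the current conditional law, since $\eta$ is binary,

$$\mathrm{Cov}(Q_{\rm top},Q_{\rm base})=\mathbb E\,\mathrm{Cov}(Q_{\rm top},Q_{\rm base}\mid\eta)+\frac{\mathrm{Cov}(Q_{\rm top},\eta)\,\mathrm{Cov}(Q_{\rm base},\eta)}{\mathrm{Var}\,\eta}.$$

By Lemma 1(b), $\eta$ is negatively correlated with the top charges and with the base holes. The last term is therefore nonpositive, and revealing $\eta$ increases the expected covariance.

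Once all side charges are known, so is $Q_{\rm base}-Q_{\rm top}$. Thus

$$\mathbb E\gamma\le v:=\mathbb E\,\mathrm{Var}(Q_{\rm base}\mid Y_A,\text{ side charges}).$$

Now place $m=\lfloor L_0/2\ell\rfloor\ge L_0/4\ell$ trapezoids with disjoint bases on the ring of length $L_0$. Give the observer their records and side charges, together with all initial charges, swap bits and flags outside them. These data determine $Y_T$. The trapezoids are independent of each other and of the outside variables, so the remaining mean variance of $Q$ is $mv$. Hence $mv\le V(L_0,T)$. ∎

## IV. Height function and its phase

### A. Averaged heights

Extend the charges periodically to $\mathbb Z$. Define integer heights by $h(0,0)=0$ and

$$h(x,s)-h(x-1,s)=n_x(s),\qquad h(x,s)=h(x,s-1)\ \text{ if }x\not\equiv s \!\!\pmod 2.$$

These rules are consistent because each gate conserves charge. They imply $h(x+L,s)=h(x,s)+Q$.

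Let $I_b=\{b+\ell/2+1,\dots,b+3\ell/2\}$ be the middle half of $W_b$. Let $r_y$ be the fraction of sites $x\in I_b$ with $x\ge y$. The averaged height is

$$H_b(s)=\frac1\ell\sum_{x\in I_b}h(x,s)=h(b+\ell/2,s)+\sum_{y\in I_b}r_yn_y(s).\tag{5}$$

The first term on the right is an integer. So the *phase* $H_b(s)\bmod1$ depends only on the charges in $I_b$ at time $s$. The time increments of $H_b$ are also determined by the charge history in $W_b$.

Conservation makes these increments small. Appendix A shows that

$$\mathbb E\,|H_b(s')-H_b(s)|^4\le C(T/\ell)^2\qquad\text{for }0\le s'-s\le T.\tag{6}$$

### B. Learning the phase

The phases on the base and on the top of a trapezoid are nearly equal, by Eq. (6). If $\gamma$ is small, they are also nearly independent given $Y_A$. Together these facts force the top phase to be nearly determined. From now on fix $\delta=1/100$.

**Lemma 4.** *There is a function $\hat\theta$ of $Y_A$, with values in $\mathbb R/\mathbb Z$, such that*

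$$\mathbb P\big(\|\hat\theta-H_b(T)\|>\delta\big)\le C\big[(T/\ell)^2+\mathbb E\gamma\big].$$

*Proof.* Put $X=\sum_{y\in I_b}r_yn_y(T)$ and $X'=\sum_{y\in I_b}r_yn_y(0)$. The top contains $I_b$ because $T\le\ell/2$. Condition on $Y_A$.

Let $F$ and $G$ be real 1-Lipschitz functions. Since $0\le r_y\le1$, the functions $Q_{\rm top}\pm F(X)$ are increasing in the top charges. Likewise $-Q_{\rm base}\pm G(X')$ are increasing in the base holes. Negative association gives

$$\mathrm{Cov}(Q_{\rm top}+F,\,-Q_{\rm base}\pm G)+\mathrm{Cov}(Q_{\rm top}-F,\,-Q_{\rm base}\mp G)\le0.$$

Expanding, we obtain Newman's inequality in the form

$$|\mathrm{Cov}(F(X),G(X')\mid Y_A)|\le\gamma.\tag{7}$$

Let $X''$ be a conditionally independent copy of $X'$, and set

$$\Phi(x)=\sin^4\pi x=\tfrac38-\tfrac12\cos2\pi x+\tfrac18\cos4\pi x.$$

Write $\cos2\pi k(X-X')$ as a product of cosines plus a product of sines. By Eq. (7), replacing $X'$ with $X''$ changes its conditional mean by at most $2(2\pi k)^2\gamma$. Therefore

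$$\mathbb E[\Phi(X-X'')\mid Y_A]\le\mathbb E[\Phi(X-X')\mid Y_A]+8\pi^2\gamma.$$

Choose $\hat\theta$ to minimize $\mathbb E[\Phi(X-\theta)\mid Y_A]$ over $\theta$. This minimum is at most the left side above. By Eq. (5), $X-X'\equiv H_b(T)-H_b(0)\pmod 1$. Using $\Phi(x)\le\pi^4x^4$ and Eq. (6), we get

$$\mathbb E\,\Phi(X-\hat\theta)\le C(T/\ell)^2+8\pi^2\,\mathbb E\gamma.$$

Markov's inequality completes the proof. ∎

## V. Charge-sharpening transition

### A. Proof of the finite-size criterion

Assume the hypotheses of the Proposition, and set

$$\ell=\lambda^4T,\qquad M=\lambda^7,\qquad t=MT,\qquad \bar H_b=\frac1t\sum_{s=1}^tH_b(s).$$

By Eq. (2) and Lemma 3, $\mathbb E\gamma\le4\lambda^{-8}$. Also $(T/\ell)^2=\lambda^{-8}$. The error probability in Lemma 4 is thus at most $C\lambda^{-8}$.

We will build an estimator of $Q$ on any even ring with $L\ge20\lambda\ell$. Errors at different times need not be independent, because the density relaxes slowly. We therefore use a union bound in time, and use independence only in space.

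**Step 1: phases of time averages.** Stack $M$ trapezoids over $W_b$, starting at times $0,T,\dots,(M-1)T$. Call this stack the *column* $b$. Lemma 4 gives estimates $\hat\theta_i$ of $H_b(iT)\bmod1$ for $i=1,\dots,M$.

Call the column *good* if, for every $i$,

- (G1) $\|\hat\theta_i-H_b(iT)\|\le\delta$;
- (G2) $|H_b(iT)-H_b((i-1)T)|\le\delta$;
- (G3) $\big|H_b(iT)-T^{-1}\sum_{s=(i-1)T+1}^{iT}H_b(s)\big|\le\delta$;

and if in addition

- (G4) every line that is in $W_b$ at a time $s\le t$ has stayed within distance $\ell$ of $W_b$ during $[0,s]$.

Lift $\hat\theta_1$ arbitrarily to $\tilde\theta_1\in\mathbb R$. Then let $\tilde\theta_{i+1}$ be the lift of $\hat\theta_{i+1}$ nearest to $\tilde\theta_i$. In a good column, (G1), (G2) and $3\delta<1/2$ imply $|\tilde\theta_i-H_b(iT)-m|\le\delta$, with the same integer $m$ for all $i$. Define $\hat\Theta_b=M^{-1}\sum_i\tilde\theta_i\bmod1$. With (G3), a good column satisfies

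$$\|\hat\Theta_b-\bar H_b\|\le2\delta.\tag{8}$$

**Step 2: good columns are likely and independent.** For each $i$, conditions (G1)–(G3) fail with probability at most $C\lambda^{-8}$. This follows from Lemma 4 and Eq. (6), with Jensen's inequality for (G3). Summing over $i$ gives $C/\lambda$.

If (G4) fails, some line starting within distance $t$ of $W_b$ moves more than $\ell/2$ from its starting point. There are at most $4t$ such starting points. By Eq. (A1), the failure probability is at most

$$8t\,e^{-\ell^2/32t}=8\lambda^7Te^{-\lambda T/32}\le C/\lambda,$$

uniformly in $T$. So each column is good with probability at least $1-C/\lambda$.

Condition (G4) can be checked by tracing lines backward until they leave the $\ell$-neighborhood of $W_b$. When it holds, the charge history in $W_b$ is determined by the initial charges in that neighborhood and the swap bits of gates touching it. Goodness therefore depends only on the initial charges, swap bits and flags in a strip of $4\ell+2$ sites. Columns spaced $5\ell$ apart are good independently.

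**Step 3: differences of time averages.** Let $0\le b'-b\le10\lambda\ell$. The difference $D_{bb'}=\bar H_{b'}-\bar H_b$ has the form $D_f$, with $0\le f\le1$ supported on at most $11\lambda\ell$ sites. Since $t=\lambda^3\ell$ and $p^2\lambda>C_0$, Eq. (1) shows that its direct estimate obeys

$$\mathbb P(|\hat D_{bb'}-D_{bb'}|\ge u)\le2e^{-C_0\lambda u^2/6}.\tag{9}$$

**Step 4: majority vote.** Let $J=\lfloor L/5\lambda\ell\rfloor$. Choose even $b_1<\dots<b_{J+1}=b_1+L$ with all gaps in $[5\lambda\ell,10\lambda\ell]$. To each $j\le J$ assign the $\lambda$ columns $b=b_j+5\ell k$, with $0\le k<\lambda$. Each of them supplies an estimate

$$\zeta_b=\hat\Theta_b-\hat D_{b_jb}\bmod1$$

of $\bar H_{b_j}\bmod1$. By a fixed rule, choose a point $\hat\phi_j\in\mathbb R/\mathbb Z$ lying within $3\delta$ of more than half of these estimates. If no such point exists, take $\hat\phi_j=0$. Let $e_j\in(-1/2,1/2]$ be congruent to $\hat\phi_j-\bar H_{b_j}$.

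Suppose more than half of the columns are good and all the direct estimates are accurate to within $\delta$. By Eq. (8), $\bar H_{b_j}\bmod1$ is then an admissible choice for $\hat\phi_j$. Any two majorities share a column, so $|e_j|\le6\delta$. Steps 2 and 3 give

$$\mathbb P(|e_j|>6\delta)\le2^\lambda(C/\lambda)^{\lambda/2}+2\lambda e^{-C_0\lambda\delta^2/6}\le e^{-4\lambda},\tag{10}$$

provided $C_0$ is large enough; recall that $\lambda>C_0$.

Set $\hat\phi_{J+1}=\hat\phi_1$. Since $\bar H_{b_1+L}=\bar H_{b_1}+Q$ and $Q$ is an integer, we have $e_{J+1}=e_1$.

**Step 5: rounding.** Abbreviate $D_j=D_{b_jb_{j+1}}$, with direct estimate $\hat D_j$. Define

$$q_j=D_j+e_{j+1}-e_j.$$

Then $\sum_jq_j=Q$ and $q_j\equiv\hat\phi_{j+1}-\hat\phi_j\pmod1$. The observer therefore knows each $q_j$ exactly modulo 1.

Let $\hat q_j$ be the number in this congruence class nearest to $\hat D_j$. The error $\xi_j=\hat q_j-q_j$ is an integer, and

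$$|\xi_j|\le\tfrac12+|\hat D_j-D_j|+|e_j|+|e_{j+1}|.$$

It vanishes if $|\hat D_j-D_j|\le\delta$ and $|e_j|,|e_{j+1}|\le6\delta$. Equations (9) and (10) give $\mathbb P(\xi_j\ne0)\le3e^{-4\lambda}$ and $\mathbb E\xi_j^4\le C$. By Cauchy–Schwarz, $\mathbb E\xi_j^2\le Ce^{-2\lambda}$.

The variable $\xi_j$ depends only on the charge history and flags within distance $25\lambda\ell$ of $b_j$. By the light cone, it is a function of the independent inputs within distance $2t$ of $b_j$. It is therefore uncorrelated with all but $Ct/(\lambda\ell)=C\lambda^2$ of the other errors.

Estimate $Q$ by $\sum_j\hat q_j$ minus its mean bias. This gives

$$V(L,t)\le\mathrm{Var}\Big(\sum_j\xi_j\Big)\le C\lambda^2Je^{-2\lambda}.$$

Finally $tJ/L\le\lambda^2/5$, so $tV/L\le C\lambda^4e^{-2\lambda}\le e^{-\lambda}$ for large $C_0$. This proves the Proposition. ∎

### B. Sharpening dynamics in the sharp phase

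Suppose $(T_0,\lambda_0)$ is certified, with $\lambda_0>C_0/p^2$. We show that the bound in part (b) of the Theorem follows.

Applied on a sufficiently large ring, the Proposition says that if $(T,\lambda)$ is certified and $\lambda>C_0/p^2$, then

$$(\lambda^7T,\mu)\ \text{ is certified whenever }\ \mu^{12}<e^\lambda.\tag{11}$$

Set $\lambda_{k+1}=\lambda_k^2$ and $T_{k+1}=\lambda_k^7T_k$. For large $C_0$ we have $\lambda_k^{24}<e^{\lambda_k}$, so every pair $(T_k,\lambda_k)$ is certified. Moreover $T_k=T_0(\lambda_k/\lambda_0)^7$.

Given a large time $t$, put $\mu=\lceil t^{1/8}\rceil$. Let $k$ be the least index with $\lambda_k>12\ln\mu$. Then $\lambda_k\le(12\ln\mu)^2$, and

$$T:=T_{k+1}\le T_0(12\ln\mu)^{28}.$$

By Eq. (11), $(T,\mu)$ is certified. For large $t$ we also have $\mu>C_0/p^2$ and $\mu^7T\le t$. The Proposition and monotonicity in time give

$$V(L,t)\le Le^{-\mu}\le Le^{-t^{1/8}}\qquad\text{for }L\ge20\mu^5T.$$

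The remaining rings have $L\le t^{3/4}$ once $t$ is large. For these, take the direct estimate with $f\equiv1$ and round it to the nearest integer in $[0,L]$. Equation (1) gives

$$V(L,t)\le2L^2e^{-p^2t/2L}\le Le^{-t^{1/8}}$$

for all large $t$, uniformly in $L\le t^{3/4}$.

### C. The critical point

Let $\mathcal S$ be the set of $p\in(0,1]$ at which some pair $(T,\lambda)$ with $\lambda>C_0/p^2$ is certified. It has three properties.

1. If $p\in\mathcal S$, then every larger rate is in $\mathcal S$, because $V$ is nonincreasing in $p$.
2. It is open in $(0,1]$. Both defining inequalities are strict, and $V(L_0,T)$ is a polynomial in $p$.
3. It contains $1/2$. Fix an integer $\lambda>4C_0$ and apply Eq. (4).

Hence $\mathcal S=(p_\#,1]$ for some $p_\#\in[0,1/2)$. Section V B proves part (b) of the Theorem on this interval.

It remains to prove the lower bound in part (a). If $p_\#=0$, it follows from $V=\rho(1-\rho)L$ at $p=0$.

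If $p_\#>0$, then $p_\#\notin\mathcal S$. With $\lambda=\lfloor C_0/p_\#^2\rfloor+1$, no pair $(T,\lambda)$ is certified at $p_\#$. That is, at $p=p_\#$,

$$V(L,T)\ge\lambda^{-12}L/T\qquad\text{for all even }T\text{ and all even }L\ge2\lambda^4T.$$

Given $t\ge1$, choose the even $T\in\{t,t+1\}$, so that $T\le2t$. Monotonicity in time and in $p$ gives the lower bound for all $p\le p_\#$, with $c=\lambda^{-12}/4$. This completes the proof of the Theorem. ∎

## VI. Discussion

We have shown that the large-$d$ model admits only linear or polylogarithmic sharpening, and that one threshold separates the two. The fuzzy regime is closed and the stiffness has a gap. These statements confirm, without replicas, qualitative predictions of the field theory of Ref. [4].

The gap is also what separates the two transitions. At the percolation point the stiffness vanishes by Eq. (4). Since the sharp regime is open, it must extend into the volume-law phase.

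Several questions are not settled here.

First, we do not prove $p_\#>0$. The field theory predicts this, and its accompanying numerics give $p_\#\approx0.2$ at half filling [4]. If $p_\#$ were zero, part (a) would be trivial and the Theorem would assert polylogarithmic sharpening at every positive rate. No positive lower bound can hold uniformly in the filling. Indeed $V\le\rho L$, so Eq. (2) with $T=2$ gives $p_\#\le C\rho^{1/24}$.

Second, we do not obtain the universal size of the jump or the Kosterlitz–Thouless singularity. Our lower bound covers $t\le cL$, not arbitrary fixed $t/L$. At finite $d$ the dichotomy holds for the observer who does not know the gates. For the quantum variance itself we have only upper bounds.

Third, part (b) is weaker than the $\log L$ law proposed in Ref. [3]. For $p>1/2$ and $L\ge4t$, Eq. (3) does give exponential decay, because subcritical clusters have exponential tails. Closer to the transition, we do not expect exponential decay at every filling, for the following heuristic reason. A locally fuzzy region of width $w$ has probability $e^{-O(w)}$, survives for a time $w^2$, and sharpens on a time scale $w$. Optimizing over $w$ suggests a tail $e^{-O(\sqrt t)}$. Related effects of diffusion on measurement transitions are discussed in Ref. [20].

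## Appendix A: Displacement of lines and heights

A line leaves each gate through either output with probability $1/2$, independently of its past. The midpoints of the gates it visits therefore perform a simple random walk with unit steps. Its displacement $Z_u$ after $u$ layers differs from that of the walk by at most $1$. Standard random-walk bounds give, for $u,R\ge1$,

$$\mathbb EZ_u^4\le Cu^2,\qquad \mathbb P\Big(\max_{u\le t}|Z_u|>R\Big)\le2e^{-(R-1)^2/2t}.\tag{A1}$$

To prove Eq. (6), let $\sigma y$ be the position at time $s'$ of the line that is at $y$ at time $s$. The change in $h(x,\cdot)$ is the net charge carried leftward across the bond $(x,x+1)$. Averaging over $x\in I_b$ gives

$$H_b(s')-H_b(s)=\sum_ya_yn_y(s),\qquad a_y=r_{\sigma y}-r_y.$$

Since $s'-s\le T\le\ell/2$, only the $2\ell$ sites of $W_b$ contribute. Also $|a_y|\le|\sigma y-y|/\ell$.

The same identity holds for the fully occupied configuration, in which no height changes. Hence $\sum_ya_y=0$, and we may replace $n_y(s)$ by $n_y(s)-\rho$. These centered charges are independent of each other and of $\sigma$. Therefore

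$$\mathbb E\,|H_b(s')-H_b(s)|^4\le C\,\mathbb E\Big(\sum_ya_y^2\Big)^2\le C\ell\sum_{y\in W_b}\mathbb Ea_y^4\le C\ell^2\,\frac{T^2}{\ell^4}.$$

This is Eq. (6).

## Appendix B: Finite qudit dimension and learnability

Let $P_q$ project two sites onto total charge $q$. The Haar average of a gate acts on these sites as

$$\omega\mapsto\sum_q\mathrm{tr}(P_q\omega)\,\frac{P_q}{\mathrm{tr}P_q}.$$

It keeps the pair charge and makes the arrangements with that charge equally likely. This is the classical update of Sec. II A.

Append a final measurement of $Q$ to the circuit. Average over the independent gates and sum over the qudit outcomes. For every $d$, the resulting joint law of the qubit record and $Q$ is exactly that of $(Y_t,Q)$.

The quantum variance in a trajectory is the conditional variance of this final measurement, given the gates and all earlier outcomes. These data include $Y_t$, so its average is at most $V(L,t)$. This proves part (i) of the Corollary.

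For part (ii) with $p>p_\#$, round $\mathbb E[Q\mid Y_t]$ to the nearest integer. The error probability is at most $4V$, which is at most $4/L$ once $t\ge\max\{t_0,(2\ln L)^8\}$.

Now let $0<p\le p_\#$. It suffices to consider $t=\lfloor cL\rfloor$, where $V\ge1$ by the Theorem. Let $\hat D$ be the direct estimate of $Q$, and put $E=|\hat D-Q|$. By Eq. (1), $E$ has Gaussian tails uniformly in large $L$. Choose $R$, independent of $L$, such that $\mathbb E[E^2\mathbf 1_{E>R}]\le1/2$.

Given any decoder $\hat Q$, form a new estimate that equals $\hat Q$ if $|\hat Q-\hat D|\le R$ and equals $\hat D$ otherwise. Its error is $E\,\mathbf 1_{E>R}$ when $\hat Q=Q$, and is at most $E+R$ in every case. Thus

$$1\le V\le\tfrac12+\sqrt{\mathbb E(E+R)^4\;\mathbb P(\hat Q\ne Q)}.$$

The fourth moment is bounded uniformly in $L$, so $\mathbb P(\hat Q\ne Q)$ is bounded below. ∎
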